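\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\MSVC}{MSVC}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\SDP}{SDP}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator*{\E}{E}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Asymptotic Approximation Threshold of\\ Minimum Sum Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Minimum Sum Vertex Cover one orders the vertices of a graph and pays, for each edge, the position of its earlier endpoint. The published bounds on its approximability are $1.0748$ and $16/9$.

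We give a matching algorithm and hardness result for graphs in which no connected component dominates the cost. There is a computable constant $\alpha$ such that an ordering of cost $(\alpha+\eps)\MSVC(G)+O(1/\eps)\sum_j\MSVC(G_j)$ can be found in polynomial time, where the $G_j$ are the components of $G$. Under the Unique Games Conjecture, ratio $\alpha-\eps$ is NP-hard even when the second term is negligible. The same holds for every min-sum ordering problem with monotone constraints of bounded arity. The threshold for connected graphs remains open.

For regular graphs, connected or not, we raise the hardness from $1.0157$ to $1.044$ and lower the approximation ratio from $1.184$ to $1.156$.
\end{abstract}

\section{Introduction}
A solution to Minimum Sum Vertex Cover (MSVC) on a graph $G=(V,E)$ assigns the times $1,\dots,|V|$ bijectively to the vertices. An edge costs the smaller of the times of its endpoints, and $\MSVC(G)$ is the least possible total cost.

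Feige, Lov\'asz, and Tetali \cite{FLT04} studied this problem together with Minimum Sum Set Cover. For the set version they showed that the approximation threshold is exactly $4$. For graphs they obtained ratio $2$ and hardness within an unspecified constant. The ratio was lowered slightly in \cite{BFP06}, and then to $16/9$ by Bansal, Batra, Farhadi, and Tetali \cite{BBFT21}. Stankovi\'c \cite{Sta22} proved hardness within $1.0748$ under the Unique Games Conjecture, using a numerically tuned disjoint union of $60$ long code graphs.

For constraint satisfaction problems, Raghavendra \cite{Rag08} removed the need for such searches by showing that one semidefinite program determines the threshold. His theorem does not cover MSVC. Here the domain grows with the instance, a small additive error can exceed the optimum, and all vertices compete for the same positions. The results on ordering constraints in \cite{GHM11} do not cover it either, since they concern relative order and not position.

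We prove a theorem of Raghavendra's type for MSVC. Say that a graph $G$ with connected components $G_j$ is \emph{$\delta$-fragmented} if
\[
\sum_j\MSVC(G_j)\le\delta\cdot\MSVC(G).
\]
This means that edges spend most of their time waiting for vertices of other components. The components themselves may be arbitrarily large and complicated. For example, $q$ disjoint copies of any graph form a $(9/q)$-fragmented graph.

\begin{theorem}\label{main}
There is a computable constant $\alpha$ such that the following holds for all $\eps,\delta\in(0,1)$.
\begin{itemize}
\item \emph{Algorithm:} A randomized polynomial-time algorithm finds, for every graph $G$, an ordering of expected cost at most
\[
(\alpha+\eps)\MSVC(G)+O(1/\eps)\sum_j\MSVC(G_j).
\]
\item \emph{Hardness:} Under the Unique Games Conjecture, it is NP-hard to approximate MSVC within $\alpha-\eps$, even on simple unweighted $\delta$-fragmented graphs.
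\end{itemize}
\end{theorem}

So the best ratio on $\delta$-fragmented graphs tends to exactly $\alpha$ as $\delta\to0$. We call $\alpha$ the \emph{asymptotic threshold}. It is the integrality gap of a semidefinite program defined in Section~\ref{prelim}. A proof of the Unique Games Conjecture has been announced in \cite{Ope26}. We use the conjecture only as a black box, and only for hardness.

Theorem~\ref{main} also determines how far the usual method of proving hardness can go on general graphs. Write $qG$ for $q$ disjoint copies of $G$.

\begin{corollary}\label{barrier}
Let $\beta$ be a constant. Suppose that, given $G$ and $c$, it is NP-hard to distinguish $\MSVC(G)\le c$ from the case that $\MSVC(qG)\ge\beta q^2c$ for all $q$. Then $\beta\le\alpha$, unless $\mathrm{NP}=\mathrm{RP}$.
\end{corollary}

Taking disjoint copies of a unique game does not change its value, so long code reductions such as the one in \cite{Sta22} satisfy this hypothesis. Our reduction is therefore optimal among them.

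The proof uses very little about graphs. We may replace edges by any constraints which, once satisfied, remain satisfied as more vertices are visited.

\begin{theorem}\label{general}
For every finite set $\mathcal P$ of nonconstant monotone Boolean predicates, Theorem~\ref{main} holds for the min-sum ordering problem with weighted constraints from $\mathcal P$, with a computable constant $\alpha(\mathcal P)$. The hard instances have polynomially bounded integer weights.
\end{theorem}

This includes Minimum Sum Set Cover with bounded frequency, and its generalized and minimum latency versions with hyperedges of bounded size.

These results fall short of a full answer in two ways. We do not know the numerical value of $\alpha$, and the procedure which computes it is far too slow to run. We also do not prove that ratio $\alpha+\eps$ is achievable on connected graphs, where the additive term is large. The obstacle is the one met for problems with a global cardinality constraint \cite{RT12,GL23,BHPZ25}, and we describe it below.

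For regular graphs we give explicit bounds which need no assumption on components. The previous ones were hardness within $1.0157$ \cite{Sta22} and ratio $1.184$ \cite{BDM26}, the latter improving on $1.225$ from \cite{Sta22}.

\begin{theorem}\label{regular}
On regular graphs, MSVC has a randomized $1.156$-approximation. Under the Unique Games Conjecture, it is NP-hard to approximate within $1.044$.
\end{theorem}

\subsection{Techniques and Proof Ideas}
The first step is to choose the right object to compare with the semidefinite program. An ordering visits at most $t$ vertices by time $t$. A \emph{random schedule} has to do so only in expectation. We let $\alpha$ be the worst ratio between the best random schedule and the semidefinite optimum.

Random schedules are exactly what soundness produces. We turn a gap instance into a dictatorship test as in \cite{Rag08}, and compose it with a unique game as in \cite{KKMO07}. An ordering of the result may spend its time unevenly on different parts of the game. Hence the solution decoded from a random part respects the available time only on average.

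Random schedules are also enough for the algorithm, provided that different components can draw independent samples. An edge then waits for other components only as long as their expected progress dictates. In a connected graph there is just one sample, and this is the obstacle mentioned above.

It remains to round the semidefinite program optimally, with multiplicative error. Using quantiles of the fractional solution, in the spirit of $\alpha$-point scheduling \cite{HSSW97}, we give each vertex a \emph{deadline}. Meeting all deadlines takes an $O(\eps)$ fraction of the time. It covers every edge within $O(1/\eps)$ times its own fractional cost, so additive errors on each edge become multiplicative ones. It also confines every vertex to a bounded range of time scales.

We then apply the variable folding method of Raghavendra and Steurer \cite{RS09}. It leaves a constant number of vertex classes at each time scale, and so $O(\log n)$ classes overall. An almost optimal random schedule for these classes is a flow through the lattice of their subsets, which has polynomial size.

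\subsection{Organization}
Section~\ref{prelim} defines the relaxations and lists the results we use. Section~\ref{hard} gives the reduction, and Section~\ref{weights} makes its output unweighted. Section~\ref{alg} contains the algorithm and the proof that $\alpha$ is computable. Section~\ref{reg} treats regular graphs.

\section{Preliminaries}\label{prelim}
Fix $r\ge2$ and a nonempty set $\mathcal P$ of nonconstant monotone predicates of arity at most $r$. Constants in $O(\cdot)$ depend only on $r$. MSVC is the case $r=2$, $\mathcal P=\{x\vee y\}$.

An \emph{instance} $G=(V,E)$ has vertices $v$ with \emph{masses} $a_v>0$, and constraints $e$ with weights $w_e>0$ summing to $W$. A constraint applies a predicate $P_e\in\mathcal P$ to a tuple of distinct vertices, called its \emph{scope}. Connected components are those of the hypergraph of scopes.

For $T\colon V\to(0,\infty)$, the \emph{cover time} $T(e)$ is the least $t$ for which the bits $\mathbf 1[T_v\le t]$ satisfy $P_e$. It is monotone in $T$, and it commutes with applying a nondecreasing function to all times. We put $\cost(T)=\sum_ew_eT(e)$.

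Inputs to the ordering problem have unit masses. For them, $\Opt(G)$ is the least cost of a bijection $V\to[n]$, where $n=|V|$ and $[n]=\{1,\dots,n\}$.

\begin{definition}
A random map $T\colon V\to(0,\infty)$ with finitely many outcomes has \emph{load at most $\lambda$} if
\begin{equation}\label{load}
\sum_va_v\Pr[T_v\le t]\le\lambda t\qquad\text{for all }t>0.
\end{equation}
It is a \emph{random schedule} if its load is at most $1$, and a \emph{schedule} if it is also deterministic. We write $\RS(G)$ for the infimum of $\E\cost(T)$ over random schedules.
\end{definition}

Multiplying all times by $\lambda$ turns load $\lambda$ into load $1$. A random schedule remains one if we increase times, or if we cap all times at the total mass.

With unit masses, every ordering is a schedule, and sorting a schedule gives an ordering of no larger cost. Also, \eqref{load} gives $\Pr[T(e)\le t]\le t$ for every random schedule. Hence, for unit masses,
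\begin{equation}\label{basic}
W/2\le\RS(G)\le\Opt(G).
\end{equation}

\begin{definition}
A \emph{vector solution} assigns to each vertex $v$ a finite probability space of labels $(\Omega_v,\nu_v)$, a time function $\tau_v\colon\Omega_v\to(0,\infty)$, and a linear map $Y_v$ from functions on $\Omega_v$ to a common Euclidean space. It assigns to each constraint $e$ a distribution $\mu_e$ on labelings of its scope, with marginals $\nu_v$. We require
\[
\|Y_vf\|^2\le\Var f\quad\text{for all }v,\qquad
\langle Y_uf,Y_vg\rangle=\Cov_{\mu_e}(f,g)\quad\text{for }u\ne v\text{ in the scope of }e.
\]
Its load is defined by \eqref{load}, with $\tau_v$ in place of $T_v$. Its \emph{value} is $\sum_ew_ec_e$, where $c_e=\E_{\mu_e}\tau(e)$. A \emph{vector schedule} is a vector solution of load at most $1$, and $\SDP(G)$ is the infimum of their values. Finally,
\[
\alpha=\alpha(\mathcal P)=\sup_G\frac{\RS(G)}{\SDP(G)},
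\]
where $G$ ranges over instances with arbitrary masses and at least one constraint.
\end{definition}

A random schedule gives a vector schedule, by taking $Y_vf=f(T_v)-\E f(T_v)$ in $L^2$. Thus $\SDP(G)\le\RS(G)$.

For a vector schedule, let $F_v(t)=\Pr[\tau_v\le t]$ and $Q_v(x)=\min\{t:F_v(t)\ge x\}$ for $x\in(0,1]$. Put $m_v=Q_v(1/(r+1))$.

\begin{lemma}\label{quant}
The vertices with $Q_v(x)\le t$ have total mass at most $t/x$, and $m(e)\le(r+1)c_e$ for every $e$. Consequently $(r+1)m$ is a schedule of cost at most $(r+1)^2$ times the value, and $1\le\alpha\le(r+1)^2$.
\end{lemma}
\begin{proof}
If $Q_v(x)\le t$ then $F_v(t)\ge x$, so the first claim follows from the load bound. Next, $\Pr[\tau_v<m_v]<1/(r+1)$. So with probability at least $1/(r+1)$ we have $\tau\ge m$ on the whole scope of $e$, and then $\tau(e)\ge m(e)$.
\end{proof}

\begin{lemma}\label{solve}
For unit masses and fixed $\eps>0$, one can find in polynomial time a vector schedule of value at most $(1+\eps)\Opt(G)$ whose times are powers of $1+\eps$ in $[1,(1+\eps)n]$.
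\end{lemma}
\begin{proof}
Use these powers as the labels of every vertex. Minimize the value over consistent distributions $\mu_e,\nu_v$ of load at most $1$, and over vectors $b_0,b_{v,t}$ satisfying
\[
\|b_0\|=1,\qquad\langle b_{v,t},b_0\rangle=\nu_v(t),\qquad
\langle b_{v,t},b_{v,t'}\rangle=\mathbf 1[t=t']\,\nu_v(t),
\]
as well as $\langle b_{u,t},b_{v,t'}\rangle=\Pr_{\mu_e}[\tau_u=t,\tau_v=t']$ for $u\neq v$ in the scope of $e$. This is a semidefinite program of polynomial size.\footnote{As is customary, we disregard the exponentially small numerical error of the solver.} An optimal ordering with its times rounded up is feasible. Set $Y_vf=\sum_tf(t)b_{v,t}-(\E f)b_0$.
\end{proof}

A \emph{unique game} is a biregular bipartite multigraph on $\mathcal U\sqcup\mathcal V$, with a permutation $\pi_{uv}$ of $[R]$ on each edge. A labeling $\ell$ satisfies the edge if $\pi_{uv}(\ell(u))=\ell(v)$. The value of the game is the largest fraction of edges satisfied by one labeling. For a string $z$ of length $R$, define $z^{uv}$ by $z^{uv}_{\pi_{uv}(i)}=z_i$.

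\begin{conjecture}[Unique Games Conjecture \cite{Kho02}, in regular form]
For every $\eta>0$ there is $R$ for which it is NP-hard to distinguish games of value at least $1-\eta$ from games of value at most $\eta$.
\end{conjecture}

Let $(\Omega,\mu)$ be a finite probability space and $f\colon\Omega^R\to\mathbb R^L$. The influence of coordinate $i$ is $\Inf_if=\E\|f-\E_{z_i}f\|^2$, which is convex in $f$. The operator $N_\gamma$ resamples each coordinate independently with probability $\gamma$. If $\|f\|\le1$ everywhere, then $\Inf_iN_\gamma f\le1$ and $\sum_i\Inf_iN_\gamma f\le1/\gamma$.

A \emph{Gaussian copy} of $\Omega$ is a linear map $\mathcal G$ from mean-zero functions on $\Omega$ to centered jointly Gaussian variables which preserves covariances. Expand $f$ in products $\prod_{i\in S}\phi_i(z_i)$ of mean-zero functions, and replace each $\phi_i(z_i)$ by $\mathcal G^i(\phi_i)$, where $\mathcal G^1,\dots,\mathcal G^R$ are independent copies of $\mathcal G$. We denote the result by $f(\mathcal G)$. We use the following form of the invariance principle of \cite{MOO10}.

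\begin{theorem}[{\cite[Section 3]{IM12}}]\label{inv}
Fix $(\Omega,\mu)$, a Lipschitz function $\Psi\colon\mathbb R^L\to\mathbb R$, and $\gamma,\theta>0$. There is $\kappa>0$, independent of $R$, with the following property. If $f\colon\Omega^R\to[0,1]^L$ and all influences of $g=N_\gamma f$ are at most $\kappa$, then $|\E\Psi(g)-\E\Psi(g(\mathcal G))|\le\theta$.
\end{theorem}

\section{Hardness Reduction}\label{hard}
The reduction converts any gap between random schedules and vector schedules into hardness. Completeness gives a deterministic schedule, while soundness rules out even random ones.

\begin{theorem}\label{reduction}
Let $H$ be an instance with a vector schedule of value $c$, and let $\delta>0$. There is $\eta>0$ such that, for every fixed $R$, unique games can be mapped in polynomial time to instances $G$ with these properties.
\begin{itemize}
\item \emph{Completeness:} If the game has value at least $1-\eta$, then $G$ has a schedule of cost at most $c+\delta$.
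\item \emph{Soundness:} If the game has value at most $\eta$, then $\RS(G)\ge\RS(H)-\delta$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $A$ and $W$ be the total mass and weight of $H$, and discard labels of probability zero. We choose parameters $\gamma,L,\kappa,\eta$ in this order, and put $\theta=A/L$.

The vertices of $G$ are the triples $(x,v,z)$ with $x\in V(H)$, $v\in\mathcal V$ and $z\in\Omega_x^R$. Such a triple has mass $a_x\nu_x^{\otimes R}(z)/|\mathcal V|$. For each constraint $e$ of $H$, with scope $(x_1,\dots,x_k)$, consider the following experiment.
\begin{enumerate}
\item Choose $u\in\mathcal U$ uniformly, and independent uniform edges $uv_1,\dots,uv_k$ at $u$.
\item Choose strings $z_j\in\Omega_{x_j}^R$, $j\in[k]$, whose $R$ columns are independent samples from $\mu_e$.
\item Resample each entry of each $z_j$ from $\nu_{x_j}$, independently with probability $\gamma$.
\item Apply $P_e$ to the vertices $(x_j,v_j,z_j^{uv_j})$, $j\in[k]$.
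\end{enumerate}
Each outcome becomes a constraint of $G$, with weight $w_e$ times its probability. Its vertices are distinct because the $x_j$ are. The total mass and weight of $G$ are again $A$ and $W$.

\emph{Completeness.} Given a good labeling $\ell$, visit $(x,v,z)$ at time $\tau_x(z_{\ell(v)})$. The mass visited by time $t$ is $\sum_xa_xF_x(t)\le t$, so this is a schedule. With probability at least $1-r(\eta+\gamma)$, all $k$ edges are satisfied and column $\ell(u)$ is not resampled. Conditioned on this event, the expected cover time is $c_e$. So the cost is at most $c+r(\eta+\gamma)W\max\tau$, which is at most $c+\delta$ for small $\gamma$ and $\eta$.

\emph{Soundness.} Let $T$ be a random schedule of $G$. Cap its times at $A$ and round them up to multiples of $\theta$. This adds at most $\theta W$ to the cost and leaves $L$ possible times. We identify distributions on these times with points of the simplex $\Delta\subset\mathbb R^L$, and let $\Pi$ be the nearest point projection onto $\Delta$.

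Fix an outcome of $T$. Let $f_{x,v}(z)\in\Delta$ be the point mass at the time of $(x,v,z)$. Define
\[
g_{x,u}(z)=\E_{v}\,(N_\gamma f_{x,v})(z^{uv}),
\]
where $uv$ is a uniform edge at $u$. For $y_1,\dots,y_k\in\mathbb R^L$, let $\Psi_e(y_1,\dots,y_k)$ be the expected cover time of $e$ when the $x_j$ receive independent times with distributions $\Pi(y_j)$. This is a Lipschitz function. Given $u$ and the strings from step 2, the $k$ times in step 4 are independent. Therefore
\begin{equation}\label{costid}
\cost(T)=\E_u\sum_ew_e\E_{\mu_e^{\otimes R}}\Psi_e\bigl(g_{x_1,u}(z_1),\dots,g_{x_k,u}(z_k)\bigr).
\end{equation}
Let $C_t(y)$ be the probability that $\Pi(y)$ gives to times at most $t$. By biregularity, the mass visited by time $t$ is
\begin{equation}\label{massid}
\E_u\sum_xa_x\E C_t(g_{x,u}).
\end{equation}

Call $u$ \emph{influential} if $\Inf_ig_{x,u}>\kappa$ for some $x$ and $i$, and in that case give $u$ one such label $i$. By convexity, at least a $\kappa/2$ fraction of the edges $uv$ at $u$ have $\Inf_{\pi_{uv}(i)}N_\gamma f_{x,v}\ge\kappa/2$. For each $v$, at most $2|V(H)|/(\gamma\kappa)$ coordinates have influence at least $\kappa/2$ on some $N_\gamma f_{x,v}$. Label $v$ by a random one of them, if there is any. Since the game has value at most $\eta$, the fraction of influential $u$ is at most
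\[
\beta=\frac{4\eta|V(H)|}{\gamma\kappa^2}.
\]

Let $Z$ be a standard Gaussian vector. For each $x$, let $Z_x$ be an independent centered Gaussian linear functional with $\E Z_x(\phi)^2=\Var\phi-\|Y_x\phi\|^2$. It exists because this quadratic form is nonnegative. Put
\[
\mathcal G_x(\phi)=\langle Z,Y_x\phi\rangle+Z_x(\phi).
\]
For every $e$, the maps $\mathcal G_{x_1},\dots,\mathcal G_{x_k}$ have the covariances given by $\mu_e$. So they are jointly distributed as a Gaussian copy of $(\prod_j\Omega_{x_j},\mu_e)$, restricted to functions of single factors.

We now define random times $T'$ for $H$. Sample an outcome of $T$ and a uniform $u$. If $u$ is influential, give every vertex the time $A$. Otherwise sample $R$ independent copies of $(\mathcal G_x)_x$, and then draw the times $T'_x$ independently from the distributions $\Pi(g_{x,u}(\mathcal G_x))$.

If $u$ is not influential, the tuple $(g_{x_j,u})_j$ has influences at most $r\kappa$ on the product space. It also lies in the image of $N_\gamma$, as Theorem~\ref{inv} requires. Choose $\kappa$ so that the theorem applies with error $\theta$ to every $\Psi_e$, and with error $\theta/A$ to each of the finitely many functions $C_t$. Then \eqref{costid} and \eqref{massid} give
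\[
\E\cost(T')\le\E\cost(T)+\theta W+\beta AW,\qquad
\sum_xa_x\Pr[T'_x\le t]\le t+\theta.
\]
For the second inequality, influential $u$ contribute nothing when $t<A$, and the case $t\ge A$ is trivial. Thus $T'+\theta$ is a random schedule of $H$, and
\[
\RS(H)\le\RS(G)+3\theta W+\beta AW.
\]
The error is at most $\delta$ when $L$ is large and $\eta$ is small.
\end{proof}

\section{Removing Weights and the Proof of Hardness}\label{weights}
We use three operations. For each of them, the lower bound on $\RS$ comes from choosing random representatives.

\begin{lemma}\label{ops}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that $G$ has integer masses. Form $G'$ by replacing each $v$ with $a_v$ twins of unit mass, and spreading the weight of each constraint evenly over all choices of twins. Then $\RS(G')\ge\RS(G)$, and $\Opt(G')$ is at most the cost of any schedule of $G$.
\item[(b)] Suppose that $G$ has unit masses. Then $\RS(qG)\ge q^2\RS(G)$ and $\Opt(qG)\le q^2\Opt(G)$. Moreover, $qG$ is $((r+1)^2/q)$-fragmented.
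\item[(c)] Let $G$ be an unweighted loopless multigraph and fix $\eps>0$. In polynomial time one can find a prime $p$ and a simple graph $G'$ with $\RS(G')\ge(1-\eps)p^5\RS(G)$ and $\Opt(G')\le p^5\Opt(G)$. If $G$ is regular, so is $G'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Giving each $v$ the time of an independent uniform twin preserves load and expected cost. In the other direction, give all twins of $v$ the time of $v$, and sort.

(b) From a random schedule of $qG$, choose a uniform copy and divide its times by $q$. The result is a random schedule of $G$, whose expected cost is smaller by the factor $q^2$. For the upper bound, use the times $q\sigma$ on every copy, where $\sigma$ is an optimal ordering of $G$. Restricting $\sigma$ to components shows that the optima of the components of $qG$ sum to at most $q\Opt(G)$. By Lemma~\ref{quant}, this is at most $q(r+1)^2\RS(G)\le(r+1)^2\Opt(qG)/q$.

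(c) Choose a prime $p>\max(W,(2n/\eps)^2)$ of polynomial size, and distinct $b_e\in\mathbb F_p$ for the edges of $G$. The vertex set of $G'$ is $V\times\mathbb F_p^2$. For each edge $e=uv$, join $(u,x)$ to $(v,y)$ whenever $x_2+y_2=x_1y_1+b_e$. These $p$-regular bipartite graphs are edge-disjoint, so $G'$ is simple and regularity is preserved. The times $p^2\sigma$ prove the upper bound.

In each of the bipartite graphs, distinct points $x,x'$ have one common neighbour if $x_1\ne x_1'$, and none otherwise. So its second singular value is $\sqrt p$. By the expander mixing lemma, sets of densities $h$ and $h'$ on the two sides span at least $p^3(hh'-p^{-1/2})$ edges.

Take a random schedule of $G'$, capped at $np^2$. Let $h_v(t)$ be the fraction of $\{v\}\times\mathbb F_p^2$ which is unvisited at time $t$. The expected cost is at least
\[
p^3\,\E\int_0^{np^2}\sum_{uv\in E}\bigl(h_u(t)h_v(t)-p^{-1/2}\bigr)\,dt
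\ \ge\ p^5\bigl(\RS(G)-Wn/\sqrt p\bigr).
\]
The inequality holds because choosing an independent uniform point for each $v$, and dividing its time by $p^2$, gives a random schedule of $G$. Now apply \eqref{basic}.
\end{proof}

\begin{proof}[Proof of hardness in Theorems~\ref{main} and \ref{general}]
Choose $H$ and a vector schedule of value $c$ with $\RS(H)\ge(\alpha-\eps)c$. Apply Theorem~\ref{reduction} with error $\eps c$.

Up to a common factor, the masses of the output belong to a fixed finite set. Scale them and round them up to bounded integers, with relative error at most $\eps$. Apart from the scaling, this does not decrease $\RS$, and a schedule stays valid after its times are multiplied by $1+\eps$.

Apply Lemma~\ref{ops}(a). The weights are within a polynomial factor of each other, so we can scale and round them to polynomially bounded integers, again with relative error at most $\eps$. For MSVC, read these integers as multiplicities and apply Lemma~\ref{ops}(c). Finally apply Lemma~\ref{ops}(b) with $q\ge(r+1)^2/\delta$.

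We obtain a $\delta$-fragmented instance and a number $c'$ such that $\Opt\le c'$ in the completeness case, and $\Opt\ge\RS\ge(\alpha-O(\eps))c'$ in the soundness case.
\end{proof}

\section{Approximating within the Integrality Gap}\label{alg}
Throughout this section, $1/\eps$ is an integer which is at least $r+2$, and $K=\eps^{-2}$.

\subsection{Deadlines and Folding}
Suppose that $V$ is partitioned into classes, and that $E'\subseteq E$ consists of constraints whose scopes meet each class at most once. The \emph{folded instance} $H$ has the classes as vertices, each with its total mass. It has one constraint for each $e\in E'$, with the same predicate and weight.

\begin{lemma}\label{fold}
There is a computable $B=B(r,\eps)$ such that the following holds. Let $G$ have a vector schedule of value $c$ whose times are powers of $1+\eps$. In randomized polynomial time one can construct a folded instance $H$ and deadlines $D\colon V\to(0,\infty)$, constant on classes, such that:
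\begin{enumerate}
\item[(a)] $D$ has load at most $(r+2)\eps$, and $\cost(D)\le(r+1)c/\eps$.
\item[(b)] $\E\sum_{e\notin E'}w_eD(e)=O(\eps)c$.
\item[(c)] For every $t$, at most $B$ classes have their deadline in $[t,2t]$.
\item[(d)] $H$ has a vector solution of load at most $1+(r+2)\eps$ and value at most $(1+O(\eps))c$. Each class $x$ has the uniform label space $[K]$ and times in $[\eps^3D_x,D_x]$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: deadlines.} Let
\[
D_v=\min\bigl(m_v/\eps,\ Q_v(1/K)/\eps^3\bigr).
\]
By Lemma~\ref{quant}, the vertices with $D_v\le t$ have mass at most $(r+1)\eps t+K\eps^3t=(r+2)\eps t$. The same lemma gives $D(e)\le m(e)/\eps\le(r+1)c_e/\eps$. This proves (a).

\emph{Step 2: uniform labels.} Given a label of $v$ with time $s$, choose $U_v$ uniformly in $(F_v(s-),F_v(s)]$, independently for different vertices. Then $U_v$ is uniform on $(0,1]$, and $\tau_v\le t$ holds exactly when $U_v\le F_v(t)$. The new label of $v$ is $i_v=\lceil KU_v\rceil$, and the new time function is
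\[
\tau'_v(i)=\min(Q_v(i/K),D_v)\in[\eps^3D_v,D_v].
\]
Let $\mu'_e$ be the distribution of the new labels on the scope of $e$.

Since $Q_v(i_v/K)\ge\tau_v$, the load of $\tau'$ is at most $1+(r+2)\eps$. The event $\tau_v\le t<Q_v(i_v/K)$ means that $U_v\le F_v(t)<\lceil KU_v\rceil/K$, so it has probability at most $1/K$. Hence $\Pr[\tau'(e)>t]\le\Pr[\tau(e)>t]+r/K$. Also $\tau'(e)\le D(e)$ always. Integrating over $t<D(e)$ gives
\begin{equation}\label{slots}
\E_{\mu'_e}\tau'(e)\le c_e+r\eps^2D(e).
\end{equation}

Let $y_{v,i}$ be the image under $Y_v$ of the function $\omega\mapsto\Pr[i_v=i\mid\omega]$. Conditional expectation does not increase variance, so $\|\sum_if(i)y_{v,i}\|^2\le\Var f$ for every $f\colon[K]\to\mathbb R$. In particular $\sum_iy_{v,i}=0$ and $\|y_{v,i}\|\le1$. For distinct $u,v$ in the scope of $e$,
\[
\langle y_{u,i},y_{v,j}\rangle=\Pr_{\mu'_e}[i_u=i,\ i_v=j]-K^{-2}.
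\]

\emph{Step 3: classes.} Let $\xi=\eps^2/(rK)^2$ and $d=\lceil8(rK/(\xi\eps))^2\rceil$. Map all vectors to $\mathbb R^d$ by one matrix with independent $N(0,1/d)$ entries. Each inner product changes by a centered random variable of variance at most $2/d$. Fix a finite $(\xi/10)$-net of the set of zero-sum $K$-tuples in $\mathbb R^d$ whose members have norm at most $2$. Let $(\hat y_{v,i})_i$ be the element of the net nearest to the image of $(y_{v,i})_i$.

Call a set of vertices \emph{accurate} if
\[
|\langle\hat y_{u,i},\hat y_{v,j}\rangle-\langle y_{u,i},y_{v,j}\rangle|\le\xi
\]
for all $u,v$ in the set, including $u=v$, and all $i,j$. By Chebyshev's inequality, with probability at least $1-\eps^2$ the matrix changes all inner products within a given scope by at most $\xi/2$. Passing to the net then changes them by at most another $\xi/2$. So each scope is accurate with probability at least $1-\eps^2$.

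Set $z_{v,i}=\sqrt{1-\eps^2}\,\hat y_{v,i}$ if $\{v\}$ is accurate, and $z_{v,i}=0$ otherwise. Give each vertex an independent uniform colour from $[r^2K]$. Put two vertices in the same class if they have the same deadline, the same function $\tau'$, the same tuple $z$, and the same colour. Let $E'$ consist of the constraints whose scope is accurate and has distinct colours.

A constraint is dropped with probability at most $2\eps^2$, so (b) follows from (a). All deadlines and times lie in three fixed geometric progressions of ratio $1+\eps$. If $D_v\in[t,2t]$, then the times of $v$ lie in $[\eps^3t,2t]$. There are thus boundedly many possibilities for the class of $v$, which proves (c).

\emph{Step 4: a solution for $H$.} Give the class of $v$ the times $\tau'_v$ and the linear map $f\mapsto\sum_if(i)z_{v,i}$. This map vanishes on constants. If $f$ has mean zero, then $(\sum_i|f(i)|)^2\le K^2\Var f$, and so
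\[
\Bigl\|\sum_if(i)z_{v,i}\Bigr\|^2\le(1-\eps^2)(1+\xi K^2)\Var f\le\Var f.
\]
For $e\in E'$ with scope $(v_1,\dots,v_k)$, define
\begin{align*}
\Delta_{ab}(i,j)&=\langle z_{v_a,i},z_{v_b,j}\rangle-(1-\eps^2)\langle y_{v_a,i},y_{v_b,j}\rangle,\\
\mu''_e(i_1,\dots,i_k)&=(1-\eps^2)\mu'_e(i_1,\dots,i_k)+\eps^2K^{-k}+K^{2-k}\sum_{a<b}\Delta_{ab}(i_a,i_b).
\end{align*}
The entries of $\Delta_{ab}$ are at most $\xi$ in absolute value, and its rows and columns sum to zero. By the choice of $\xi$, the last two terms of $\mu''_e$ together form a nonnegative measure of total mass $\eps^2$. So $\mu''_e$ is a distribution with uniform marginals. Its marginal on coordinates $a,b$ is $K^{-2}+\langle z_{v_a,i},z_{v_b,j}\rangle$, which is the required covariance condition.

By \eqref{slots}, the expected cover time under $\mu''_e$ is at most $c_e+(r+1)\eps^2D(e)$. Summing over $e$ and using (a) proves (d).
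\end{proof}

\subsection{The Algorithm}
\begin{proof}[Proof of the algorithmic part of Theorems~\ref{main} and \ref{general}]
Apply Lemma~\ref{solve} and then Lemma~\ref{fold}. All deadlines lie in $[1,2n/\eps]$, so $H$ has $O(B\log(2n/\eps))$ vertices. Rescale the solution in Lemma~\ref{fold}(d) to have load $1$. The definition of $\alpha$ then gives
\begin{equation}\label{gapuse}
\RS(H)\le(\alpha+O(\eps))\Opt(G).
\end{equation}

\emph{Solving the folded instance.} Let $t_i=\eps(1+\eps)^i$ for $0\le i\le J$, where $t_J$ is the first term which is at least $n$. The total mass of $H$ is $n$. By capping and rounding up, $H$ has a random schedule with times among the $t_i$ and expected cost at most $(1+\eps)\RS(H)+\eps W$.

An assignment of such times is a chain $S_0\subseteq\dots\subseteq S_J=V(H)$, where $S_i$ is the set visited by time $t_i$. Let $\bar w(S)$ be the weight of the constraints of $H$ which $S$ does not satisfy. The cost of the chain is
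\[
t_0\,\bar w(\emptyset)+\sum_{i<J}(t_{i+1}-t_i)\,\bar w(S_i).
\]
Chains are paths in the layered digraph with nodes $(i,S)$ and arcs $(i,S)\to(i+1,S')$ for $S\subseteq S'$. This digraph has polynomial size. Every distribution on chains gives a unit flow, and every unit flow decomposes into paths. Both the expected cost and the load conditions $\E\sum_{x\in S_i}a_x\le t_i$ are linear in the flow. So a linear program finds the best random schedule $T$ of $H$ with these times.

\emph{Unfolding.} For each component $G_j$, draw an independent outcome $T^j$ of $T$. For a vertex $v$ of $G_j$ in class $x$, set $\hat T_v=\min(T^j_x,D_v)$. Conditioned on $H$, the load of $\hat T$ is at most $1+(r+2)\eps$. A constraint of $G_j$ is covered by time $T^j(e)$ if it is in $E'$, and by time $D(e)$ in any case. Lemma~\ref{fold}(b), \eqref{gapuse}, and $W\le\Opt(G)$ now give
\begin{equation}\label{unfold}
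\E\cost(\hat T)\le(\alpha+O(\eps))\Opt(G).
\end{equation}

\emph{Ordering.} Using Lemmas~\ref{solve} and \ref{quant}, compute an ordering $\sigma_j$ of each $G_j$ with cost $O(\Opt(G_j))$. List the vertices of $G_j$ by increasing $\hat T_v$, and stamp each with its time $\hat T_v$. After every $1/\eps$ of these entries, insert the next vertex of $\sigma_j$, with the stamp of the preceding entry. Keep only the first occurrence of each vertex. Merge the lists of all components by stamp, preserving the order inside each list, and output the result.

Let $n_j(t)$ be the number of vertices of $G_j$ with $\hat T_v\le t$. At most $(1+\eps)n_j(t)$ entries of list $j$ have stamp at most $t$. A constraint $e$ of $G_j$ is satisfied within the first $(1+1/\eps)\sigma_j(e)$ entries of list $j$. The entry which first satisfies it has stamp at most $\hat T(e)$. So its cover time in the output is at most
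\[
(1+1/\eps)\,\sigma_j(e)+(1+\eps)\sum_{j'\ne j}n_{j'}\bigl(\hat T(e)\bigr).
\]
Conditioned on $H$, the functions $n_{j'}$ with $j'\ne j$ are independent of $\hat T(e)$. By the load bound, the sum therefore has expectation at most $(1+(r+2)\eps)\E\hat T(e)$. Summing over $e$ and using \eqref{unfold}, the expected cost is at most
\[
(\alpha+O(\eps))\Opt(G)+O(1/\eps)\sum_j\Opt(G_j).
\]
Rescaling $\eps$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{barrier}]
Suppose that $\beta>\alpha+2\eps$, and run the algorithm on $qG$ for a large constant $q$. In the first case, Lemma~\ref{ops}(b) shows that its expected cost is at most $(\alpha+2\eps)q^2c$. By Markov's inequality, the cost is below $\beta q^2c$ with constant probability. In the second case this never happens.
\end{proof}

\subsection{Computing the Threshold}
We show that the gap is almost attained within a bounded range of time scales. Let $\Lambda=2\eps^{-3}$ and $M=\Lambda^{2K}$. Call an instance with a vector schedule \emph{small} if it has at most $B\lceil\log_2M\rceil+2r$ vertices, all label spaces are uniform on $[K]$, and all times lie in $[\eps^3,3rM/\eps]$. Let $\alpha_\eps$ be the supremum of $\RS$ divided by the value, over small instances.

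\begin{lemma}\label{small}
We have $\alpha_\eps\le\alpha\le\alpha_\eps+O(\eps)$.
\end{lemma}
\begin{proof}
The first inequality is immediate. For the second, take any $G$ with a vector schedule. At the loss of a factor $1+\eps$, round its times up to powers of $1+\eps$, and let $c$ be the resulting value. Apply Lemma~\ref{fold}, and fix an outcome for which the sum in (b) is $O(\eps)c$.

Let $b_j=M^{j+\zeta}$ for $j\in\mathbb Z$, where $\zeta$ is uniform in $[0,1)$. Assign $e\in E'$ to \emph{window $j$} if $\Lambda b_j\le D(e)\le b_{j+1}/\Lambda$. A constraint is left unassigned with probability $2\log\Lambda/\log M=\eps^2$. So we can fix $\zeta$ for which the unassigned constraints cost $O(\eps)c$ under $D$.

We form an instance $H_j$ from the constraints of window $j$. Its vertices are:
\begin{itemize}
\item the classes $x$ with $D_x\in(b_j,b_{j+1}]$;
\item $r$ \emph{early} vertices, each with mass $\eps b_j/r$ and constant time $b_j$;
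\item $r$ \emph{late} vertices, each with mass $b_{j+1}$ and constant time $rb_{j+1}/\eps$.
\end{itemize}
In each scope, replace the classes with $D_x\le b_j$ by distinct early vertices, and those with $D_x>b_{j+1}$ by distinct late vertices. The new vertices get independent uniform labels and zero vectors.

Together with Lemma~\ref{fold}(d), this gives a vector solution of $H_j$ with load at most $1+(r+4)\eps\le3$. A class replaced by a late vertex had times at least $\eps^3b_{j+1}>D(e)$, so it never affected the cover time of $e$. Replacements by early vertices delay $e$ by at most $b_j\le D(e)/\Lambda$. Hence the values of these solutions sum to at most $(1+O(\eps))c$. After we rescale to load $1$ and divide all times and masses by $b_j$, each $H_j$ is small. So there are random schedules $T^j$ of the $H_j$ with total expected cost at most $(\alpha_\eps+O(\eps))c$.

For a class $x$ with $D_x\in(b_j,b_{j+1}]$, set
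\[
T_x=\min\bigl(D_x,\max(T^j_x,b_j)\bigr),
\]
and give this time to all vertices of $x$. Let $t\in[b_j,b_{j+1})$. A class with $T_x\le t$ either has $D_x\le t$, or is a vertex of $H_j$ with $T^j_x\le t$. So $T$ has load at most $1+(r+2)\eps$.

Let $e$ be in window $j$. The probability that $T^j$ visits a late vertex by time $D(e)$ is at most $D(e)/b_{j+1}\le1/\Lambda$. If it does not, then $T(e)\le\max(T^j(e),b_j)$. In any case $T(e)\le D(e)$. Therefore $\E T(e)\le\E T^j(e)+2D(e)/\Lambda$. The dropped and unassigned constraints cost $O(\eps)c$, because $T\le D$. Altogether, $\RS(G)\le(\alpha_\eps+O(\eps))c$.
\end{proof}

In a small instance we may merge constraints with the same predicate and scope, adding their weights and averaging their distributions accordingly. The instance and its vector schedule are then described by boundedly many real numbers, subject to polynomial conditions.

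The total mass is at most $3rM/\eps$, and the value is at least $\eps^3W$. Consider the flow program above on a fixed geometric grid running from $\eps^4$ to at least $3rM/\eps$. It approximates $\RS$ within $O(\eps)$ times the value. So, up to $O(\eps)$, the number $\alpha_\eps$ is the supremum of an explicit semialgebraic set, and it can be approximated by Tarski's decision procedure \cite{Tar51}. All constants in Lemma~\ref{small} are effective, so $\alpha$ is computable. This completes the proofs of Theorems~\ref{main} and \ref{general}.

\section{Minimum Sum Vertex Cover on Regular Graphs}\label{reg}
We now prove Theorem~\ref{regular}. In this section $W$ is the number of edges.

\subsection{Hardness}
We use the three-colouring test of Dinur, Mossel, and Regev \cite{DMR09}. Let $X,Y$ be standard Gaussians with correlation $-1/2$, let $\Phi$ be their distribution function, and put $\Gamma(h)=\Pr[X,Y\le\Phi^{-1}(h)]$. Since $\Gamma'(h)=2\Phi(\sqrt3\,\Phi^{-1}(h))$, this function is increasing and convex. If $Z$ is an independent standard Gaussian, then $Z-X$ and $Z-Y$ have correlation $1/4$. Hence
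\[
\int_0^1\Gamma(h)\,dh=\Pr[X,Y\le Z]=\frac14+\frac{\arcsin(1/4)}{2\pi}>0.2902.
\]

Let $z,z'\in[3]^R$ be uniform subject to differing in every coordinate. By \cite[Theorem 3.1]{DMR09}, for every $\delta>0$ there are $k$ and $\kappa>0$ with the following property. If all degree-$k$ influences of $g\colon[3]^R\to[0,1]$ are below $\kappa$, then
\begin{equation}\label{dmr}
\E g(z)g(z')\ge\Gamma(\E g)-\delta.
\end{equation}
Here the degree-$k$ influences are the influences of the part of $g$ of degree at most $k$. They sum to at most $k$.

Given a unique game, take the vertex set $\mathcal V\times[3]^R\times[s]$, where $s=\lceil1/\delta\rceil$. For every $u\in\mathcal U$, every ordered pair of edges $uv,uv'$, every pair $z,z'$ as above, and all $i\ne i'$, join $(v,z^{uv},i)$ to $(v',(z')^{uv'},i')$. This gives a regular loopless multigraph $G$.

Suppose that $\ell$ satisfies a $1-\eta$ fraction of the game. Colour $(v,z,i)$ by $z_{\ell(v)}$, and visit the three colour classes in turn, each in random order. Apart from a $2\eta$ fraction, the edges are divided equally among the three pairs of distinct colours. Their average cover time is $\frac23\cdot\frac n6+\frac13\cdot\frac n2+\frac12$. Thus
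\[
\Opt(G)\le(5/18+2\eta+1/n)\,nW.
\]

Suppose instead that the game has value at most $\eta$, and let $S$ be a vertex set of density $h$. Put $f_v(z)=\Pr_i[(v,z,i)\in S]$ and $g_u(z)=\E_vf_v(z^{uv})$. The fraction of edges inside $S$ is at least $\E_u\E g_u(z)g_u(z')-1/s$. Repeat the decoding from Theorem~\ref{reduction} with degree-$k$ influences. For small $\eta$, it shows that \eqref{dmr} applies to all but a $\delta$ fraction of the $g_u$. By convexity, $S$ contains at least a $\Gamma(h)-3\delta$ fraction of the edges.

In a random schedule, the set unvisited at time $t$ has expected density at least $1-t/n$. Using convexity again and integrating over $t\le n$, we get $\RS(G)\ge(0.2902-3\delta)\,nW$. Since $0.2902\cdot18/5>1.044$, Lemma~\ref{ops}(c) completes the proof of hardness.

\subsection{Approximation}
Let $G$ be $d$-regular, and suppose that a maximum cut leaves a $\beta$ fraction of the edges uncut. The next lemma is a version of \cite[Lemma 5.1]{Sta22} for cuts of arbitrary balance.

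\begin{lemma}\label{cutlb}
$\MSVC(G)\ge(1+\beta^2)\,nW/4+W/2$.
\end{lemma}
\begin{proof}
Let $c_i$ be the number of edges first covered at step $i$ of an optimal ordering. Exchanging consecutive vertices shows that $c_1\ge\dots\ge c_n$. For $\lambda\in[0,1]$, let $t(\lambda)=|\{i:c_i>\lambda d\}|/n$ and $x(\lambda)=2t(\lambda)-1$. Since $\sum_ic_i=W=nd/2$, we have $\int_0^1x=0$. Therefore
\[
\MSVC(G)=\sum_iic_i=d\int_0^1\frac{nt(nt+1)}2\,d\lambda=\frac{nW}4\Bigl(1+\int_0^1x^2\Bigr)+\frac W2.
\]
The prefix $\{i:c_i>d/2\}$ defines a cut which leaves uncut exactly
\[
\sum_i\min(c_i,d-c_i)=W\Bigl(\int_0^{1/2}x-\int_{1/2}^1x\Bigr)
\]
edges. By Cauchy--Schwarz, $\beta^2\le\int_0^1x^2$.
\end{proof}

The algorithm of Goemans and Williamson \cite{GW95} finds a cut whose uncut fraction $\eta$ satisfies $\E\eta\le1-0.878(1-\beta)$. We output one side in random order, followed by the other side in random order.

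By regularity, every ordering $\sigma$ costs $W(n+1)/2-\frac12\sum_{uv\in E}|\sigma_u-\sigma_v|$. In our ordering, a cut edge has expected length $n/2$. An edge inside a side of size $n'$ has expected length $(n'+1)/3$. The larger side contains at least as many edges as the smaller one, so uncut edges have average expected length at least $n/6$. The expected cost is thus at most $(1+\frac23\E\eta)\,nW/4+W/2$.

Put $a=1.0814$ and $b=0.5854$, so that $1+\frac23\E\eta\le a+b\beta$. By Lemma~\ref{cutlb}, the approximation ratio is at most
\[
\max_{\beta\ge0}\frac{a+b\beta}{1+\beta^2}=\frac{a+\sqrt{a^2+b^2}}2<1.156.
\]
This proves Theorem~\ref{regular}.

\end{document}
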